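\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\fM}{\mathsf M}
\newcommand{\fT}{\mathsf T}
\newcommand{\fU}{\mathsf U}
\newcommand{\GIR}{\Gamma_{\rm IR}}
\newcommand{\GUV}{\Gamma_{\rm UV}}
\allowdisplaybreaks

\title{\bf Anti--M2 Branes and the\\ Fully Backreacted Stenzel Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the linearized solution for $\bar N$ smeared anti--M2 branes in the warped Stenzel space with $\tilde M$ units of flux extends to an exact solution of eleven--dimensional supergravity, for all sufficiently small $\bar N/\tilde M^2$. The exact solution contains an anti--M2 throat in which the singular four--form flux is marginally relevant. We resum its effect and find that the throat stops after $H_0^2\tilde M^2/(18\sqrt3\,\bar N)$ e--folds of the warp factor, to leading order, where $H_0\approx0.3187$. A Kasner singularity follows. We also show that no nonlinear completion can have a regular horizon or an infinitely deep anti--M2 throat, however singular the flux in that throat is allowed to be. Finally, we give a necessary condition for either kind of end that holds at any charge and temperature.
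\end{abstract}

\tableofcontents

\section{Introduction}

Antibranes at the bottom of a warped throat are the standard holographic model of metastable supersymmetry breaking. The first example used anti--D3 branes in the Klebanov--Strassler (KS) background~\cite{KS,KPV}. Its M--theory counterpart, due to Klebanov and Pufu~\cite{KP}, is a stack of $\bar N$ anti--M2 branes in the solution of Cveti\v c, Gibbons, L\"u and Pope (CGLP)~\cite{CGLP}. This is a warped Stenzel space with $\tilde M$ units of flux through the $S^4$ at its tip. As probes, the antibranes are metastable for $\bar N\lesssim0.054\,\tilde M$. Their backreaction is controlled by
\begin{equation}
\eps=\bar N/\tilde M^2 ,
\end{equation}
which is small throughout this range when $\tilde M$ is large.

For antibranes smeared over the $S^4$, the backreaction was studied at first order in $\eps$ by Bena, Giecold and Halmagyi~\cite{BGH}. Massai~\cite{Massai} then obtained the linearized solution at all radii and expressed its integration constants through $\bar N$. That solution gives the expected force on a probe M2 brane. At the tip it has a singular flux, and also an unexplained logarithmic divergence in the metric.

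Beyond first order, the known results are mostly obstructions. Bena, Gra\~na, Kuperstein and Massai~\cite{BGKM} showed that a solution with smeared anti--M2 sources and CGLP asymptotics cannot have regular flux. They also examined the infrared backreaction of the singular flux, and studied polarization in a range of radii where the solution is of anti--M2 type (Sections 5 and 7 and Appendix C of~\cite{BGKM}). That paper is the closest to ours, and the idea that this backreaction matters near the branes goes back to it. Following similar work in type II~\cite{BBD,BBDV}, Bl\aa b\"ack~\cite{Blaback} excluded negatively charged horizons in a model with one dual pair of flux components. A Smarr relation was applied to smeared branes in~\cite{CDG}, with the dual three--form potential taken to vanish. Black branes with CGLP asymptotics were found numerically in~\cite{DHNS}, and localized antibranes were treated approximately in~\cite{Hartnett,Armas}. Very recently, L\"ust~\cite{Lust} constructed fully backreacted smeared anti--D3 solutions in KS numerically, accepting the flux singularity. We know of no such construction, numerical or analytic, for anti--M2 branes.

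Here we solve the nonlinear anti--M2 problem at small $\eps$ by analytic methods. The answer differs from the one in KS. Let $w$ be the inverse warp factor and $v$ the unwarped volume factor of the $S^4$, and let $w_*$, $v_*$ be their values at the CGLP tip. We establish three results.

\medskip\noindent
{\bf (A) Existence.} For each real $j$ and all sufficiently small $\eps>0$ there is an exact $SO(5)$-- and Poincar\'e--invariant solution with anti--M2 charge $\bar N$, asymptotic to $AdS_4\times V_{5,2}$. Away from the tip it equals CGLP plus $\eps$ times a linearized anti--M2 solution, up to $o(\eps)$. The parameter $j$ fixes the source of an operator of dimension $4/3$. This source vanishes exactly for $j=0$, and one nonzero value of $j$ gives the solution of~\cite{Massai}.

\medskip\noindent
{\bf (B) Depth of the throat.} The solution contains a smeared anti--M2 throat, which stops at $\log(w_*/w)=(1+o(1))\Lambda$, where
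\begin{equation}\label{Lambda}
\Lambda=\frac{H_0^2}{18\sqrt3}\,\frac{\tilde M^2}{\bar N}\approx\frac{\tilde M^2}{307\,\bar N}
\end{equation}
and $H_0$ is the CGLP warp function at the tip. At depth $\log(w_*/w)=\theta\Lambda$, with $0<\theta<1$ fixed, one has $(v/v_*)^3\to1-\theta$ as $\eps\to0$. This resums the logarithm of~\cite{Massai}. No other way of joining an anti--M2 throat to CGLP at small $\eps$ gives a deeper throat, in a sense made precise in Section~\ref{secdepth}. Beyond the throat our solution ends in a Kasner singularity.

\medskip\noindent
{\bf (C) Obstructions.} The linearized anti--M2 solution is not the first--order term of any family of solutions ending on regular horizons or on infinite anti--M2 throats. No regularity of the flux in the throat is assumed. At arbitrary charge and temperature, a negatively charged end of either kind requires a reversal of the CGLP flux orientation, stated in~\eqref{reversal}.

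\medskip
Our method is to treat the radial equations as a dynamical system and to glue two exactly known orbits. Section~\ref{seceq} sets up this system. Section~\ref{secasym} analyzes its fixed points and proves the transversality properties needed for the gluing. We prove (C) in Section~\ref{secnogo} and (A) and (B) in Section~\ref{secsol}, and conclude in Section~\ref{secconc}. The Kasner end is treated in Appendix~\ref{appK}.

\section{Nonlinear equations and their fixed points}\label{seceq}

\subsection{The ansatz}

We write the $SO(5)$--invariant ansatz using the proper distance $\rho$:
\begin{align}
ds^2&=w^{2/3}\big[-e^{4\psi}dx_0^2+e^{-2\psi}(dx_1^2+dx_2^2)\big]+d\rho^2+a^2\sigma_i^2+b^2\tilde\sigma_i^2+c^2\nu^2,\\
G_4&=wE\,d\rho\wedge dx^0\wedge dx^1\wedge dx^2+F,\nonumber\\
F&=d\big(f\,\tilde\sigma_1\wedge\tilde\sigma_2\wedge\tilde\sigma_3+\tfrac12g\,\epsilon^{ijk}\sigma_i\wedge\sigma_j\wedge\tilde\sigma_k\big).
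\end{align}
The functions of~\cite{Massai} are given by $w=e^{-3z}$, $(a,b,c)=w^{-1/6}(e^\alpha,e^\beta,e^\gamma)$, $g=2h$ and $dr=d\rho/c$, with the flux parameter $m$ absorbed in $f$ and $h$. A prime denotes $d/d\rho$, and we set
\begin{equation}
\Omega=a^3b^3c,\qquad v=e^{3\alpha+\gamma},\qquad u=f-2g,\qquad A=\frac a{bc},\qquad C=\frac{b^3}{a^3c}.
\end{equation}
The function $\psi$ obeys $(w\Omega\psi')'=0$ and appears in no other second--order equation. We need it only for black branes in Section~\ref{secnogo}. Elsewhere $\psi=0$.

Up to signs, the orthonormal components of $F$ are
\begin{equation}
B_1=\frac{f'}{b^3},\qquad B_2=\frac{g'}{a^2b},\qquad B_3=\frac u{ab^2c},\qquad B_4=\frac{3g}{a^3c},
\end{equation}
with $|F|^2=B_1^2+3B_2^2+3B_3^2+B_4^2$. Here $B_4$ threads the $S^4$ and $B_1$ fills the four transverse directions. The electric field is
\begin{equation}\label{q}
E=\frac q\Omega,\qquad q=q_\infty-3g(f-g)=n+\tfrac34u^2,\qquad n\equiv q_\infty-\tfrac34f^2,
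\end{equation}
where $q_\infty>0$ is constant. The Maxwell M2 charge is $\frac{16\pi^4}3q/(2\pi l_p)^6$.

In terms of the momenta $p=wa^3c\,B_1$ and $s=wab^2c\,B_2$, the flux equations are
\begin{equation}\label{fluxeq}
f'=\frac{Cp}w,\quad g'=\frac{As}w,\quad p'=3w(Au-Eg),\quad s'=w\big[3Cg-(2A+E)u\big].
\end{equation}
The Einstein equation along the branes is $(\Omega w')'=w\Omega\,(E^2+\frac12|F|^2)$. The combinations
\begin{equation}
\xi_f=p+3wg,\qquad \xi_g=s+wu,\qquad \xi_w=\Omega(w'-wE)
\end{equation}
vanish on CGLP. As in~\cite{BGKM}, they satisfy
\begin{equation}\label{xieq}
\xi_f'=3A\xi_g+\frac{3g\xi_w}\Omega,\qquad
\xi_g'=C\xi_f-2A\xi_g+\frac{u\xi_w}\Omega,\qquad
\xi_w'=-E\xi_w+\frac{C\xi_f^2+3A\xi_g^2}{2w}.
\end{equation}
The potential $\mathcal V$ of a probe M2 brane obeys $\mathcal V'=\xi_w/\Omega$.

\subsection{The autonomous system}

Define $\lambda_i=bB_i$, $D_1=\lambda_1^2-\lambda_4^2$ and $D_2=\lambda_2^2-\lambda_3^2$. With $\Box X=(w\Omega X')'/(w\Omega)$, the angular Einstein equations read
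\begin{equation}
\Box\alpha=r_a+\frac{D_1-D_2}{4b^2},\qquad \Box\beta=r_b-\frac{D_1-D_2}{4b^2},\qquad \Box\gamma=r_c+\frac{D_1+3D_2}{4b^2}.
\end{equation}
The Ricci eigenvalues of the squashed $V_{5,2}$ are
\begin{equation}
r_a=\frac2{a^2}+\frac{a^4-(b^2-c^2)^2}{2a^2b^2c^2},\qquad r_b=r_a|_{a\leftrightarrow b},\qquad r_c=\frac{3\,[c^4-(a^2-b^2)^2]}{2a^2b^2c^2}.
\end{equation}
The equations are invariant under a rescaling of the $x^\mu$ and under an overall rescaling of lengths. To remove both, let a dot denote $d/d\tau=b\,d/d\rho$ and introduce
\begin{equation}
k=\frac{b^2}{a^2},\quad y=\frac ac,\quad \zeta=\frac{\dot y}y,\quad \mu=\frac{\dot v}v,\quad \omega=\frac{\dot w}w,\quad \Theta=\frac d{d\tau}\log(wa^3b^2c),\quad \eta=bE.
\end{equation}
The equations of motion become
\begin{equation}\label{sys}
\begin{aligned}
\dot k&=(\Theta-\tfrac32\mu-\tfrac12\zeta)\,k,\qquad\qquad \dot y=\zeta y,\\
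\dot\Theta&=-\Theta^2+6-y^2-y^{-2}+9k+3ky^2-2k^2y^2+\tfrac12(D_1+D_2),\\
\dot\mu&=-\Theta\mu+9k+3ky^2-3k^2y^2+D_1,\\
\dot\zeta&=-\Theta\zeta+2y^2-2y^{-2}+3k-3ky^2+k^2y^2-D_2,\\
\dot\omega&=-\Theta\omega+\eta^2+\tfrac12(\lambda_1^2+3\lambda_2^2+3\lambda_3^2+\lambda_4^2),\\
\dot\eta&=(\omega-\Theta)\eta-\lambda_1\lambda_4-3\lambda_2\lambda_3,\\
\dot\lambda_1&=\tfrac12(\Theta-3\mu-\omega)\lambda_1+3ky\lambda_3-\eta\lambda_4,\\
\dot\lambda_2&=-\tfrac12(\Theta-\zeta+\omega)\lambda_2-(2y+\eta)\lambda_3+ky\lambda_4,\\
\dot\lambda_3&=-\tfrac12(\Theta-\zeta-\omega)\lambda_3-2y\lambda_2+ky\lambda_1,\\
\dot\lambda_4&=\tfrac12(\Theta-3\mu+\omega)\lambda_4+3ky\lambda_2 .
\end{aligned}
\end{equation}
The zero--energy condition is $\mathcal Z=0$, where
\begin{equation}\label{constraint}
\mathcal Z=3\Theta^2-\tfrac32(\mu^2+\zeta^2)-\omega^2+\eta^2-D_1-3D_2-18(1+k)-6ky^2+3(y^2+y^{-2}+k^2y^2).
\end{equation}
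As a check, \eqref{sys} gives $\dot{\mathcal Z}=-2\Theta\mathcal Z$. We thus have an analytic flow on a ten--dimensional phase space, with $\tau$ increasing towards the UV. Every orbit with $k,y>0$ determines a supergravity solution by quadratures, up to the two rescalings. We will repeatedly use
\begin{equation}\label{ident}
q=\eta\,a^3b^2c,\qquad u=abc\,\lambda_3,\qquad \lambda_1^2=\frac{p^2q}{\eta v^3},\qquad (\lambda_1-\lambda_4)^2=\frac{(p-3wg)^2q}{\eta v^3}.
\end{equation}

\subsection{Two exact orbits}

Three fixed points play a role. Variables that are not listed vanish:
\begin{equation}
\begin{array}{lll}
\fU:&k=1,\quad y^2=\frac23,\quad \Theta=\omega=\eta=\frac92y,\quad\mu=3y\quad&(AdS_4\times V_{5,2}),\\[3pt]
\fT:&y=1,\quad\Theta=2&\text{(smooth tip)},\\[3pt]
\fM:&y=1,\quad\Theta=\omega=-\eta=2&\text{(smeared anti--M2 throat)}.
\end{array}
\end{equation}
The CGLP solution is an orbit $\GUV$ from $\fT$ to $\fU$. It is given by~\cite{CGLP,Massai}
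\begin{equation}\label{CGLP}
\begin{gathered}
e^{2\alpha_0}=\tfrac13(2+\cosh2r)^{1/4}\cosh r,\qquad e^{\beta_0-\alpha_0}=\tanh r,\qquad e^{2\gamma_0}=\frac{\cosh^3r}{(2+\cosh2r)^{3/4}},\\
g_0=\frac{g_*}{\cosh r},\qquad u_0=g_0\tanh^2r,\qquad q_0=3g_*^2\tanh^4r,\\
\frac1{w_0}=27g_*^2H(r),\qquad H(r)=\int_r^\infty\frac{3\tanh x\,dx}{\cosh^3x\,(2+\cosh2x)^{3/4}},
\end{gathered}
\end{equation}
where $27g_*^2=m^2$. At the tip $v_*=3^{-3/2}$ and $w_*=1/(27g_*^2H_0)$, with $H_0=H(0)\approx0.3187$.

Anti--M2 branes smeared over a four--plane in flat space give an orbit $\GIR$ from $\fM$ to $\fT$:
\begin{equation}\label{GIR}
y=1,\qquad\Theta=2,\qquad\eta=-\omega,\qquad\dot\omega=\omega(\omega-2),\qquad 0<\omega<2 .
\end{equation}
The other variables vanish, and $q$ is constant. The solution we want follows $\GIR$, spends a long time near $\fT$, and then follows $\GUV$.

\section{Asymptotic behavior}\label{secasym}

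We write $W^s$, $W^u$, $W^c$ and $W^{cu}$ for stable, unstable, center and center--unstable manifolds.

\subsection{Infrared modes}\label{secIR}

Linearize~\eqref{sys} along $\GIR$, eliminate $\delta\Theta$ with the constraint, and set $\chi_1=\lambda_1-\lambda_4$ and $\chi_2=\lambda_3-\lambda_2$. The system is triangular, with diagonal entries
\begin{equation}\label{table}
\begin{array}{c|cccc||ccccc}
\text{mode}&k&\zeta+4\delta y&\lambda_4&\chi_1,\chi_2&\mu&\zeta-2\delta y&\omega+\eta&\lambda_3&\delta\omega\\\hline
\text{rate}&2&2&1+\frac\omega2&1-\frac\omega2&-2&-4&-2-\omega&-3+\frac\omega2&2\omega-2
\end{array}
\end{equation}
The five modes before the double line obey decoupled homogeneous equations. Each of the others is sourced only by modes to its left.

Setting $\omega=0$ shows that $\fT$ is hyperbolic, with exponents $1,1,1,2,2$ and $-2,-2,-2,-3,-4$. There are no Jordan blocks for the exponents $1$ and $-2$. Setting $\omega=2$ shows that $\fM$ has four exponents equal to $2$, two equal to zero, and four that are at most $-2$. Hence $W^{cu}(\fM)$ has dimension six, and it contains the part of $\GIR$ near $\fM$.

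A linearized solution is tangent to $W^s(\fT)$ exactly when the first five modes vanish. It is tangent to $W^{cu}(\fM)$ if it stays bounded as $\tau\to-\infty$. The first five modes are bounded in that limit whatever their amplitudes. The next four equations have negative rates and bounded sources, so each has a bounded solution. The last mode is then bounded too, since its rate tends to $2$. The first five modes therefore take arbitrary values on the tangent space of $W^{cu}(\fM)$, which means that
\begin{equation}\label{transIR}
W^{cu}(\fM)\ \text{ and }\ W^s(\fT)\ \text{ meet transversally along }\GIR .
\end{equation}

\subsection{The marginal fluxes}\label{secCM}

The two zero exponents at $\fM$ belong to the fluxes, and we use $\lambda_1,\lambda_3$ as coordinates on $W^c(\fM)$. The set $k=\lambda_4=0$ is invariant and contains the center directions, so $k$ and $\lambda_4$ vanish to all orders on $W^c$. By the symmetry $\lambda_i\to-\lambda_i$, the expansion of $\lambda_2$ is odd and those of the non--flux variables are even. A $\tau$--derivative then raises the order by two, so the leading coefficients follow algebraically from~\eqref{sys}:
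\begin{equation}\label{CM}
\Theta\simeq\omega\simeq2+\frac{\lambda_1^2-\lambda_3^2}8,\quad \mu\simeq\frac{\lambda_1^2}2,\quad y\simeq1-\frac{\lambda_3^2}8,\quad \eta\simeq-2+\frac{\lambda_3^2}2,\quad \lambda_2\simeq-\frac{\lambda_3^3}8,
\end{equation}
and $\zeta=O(|\lambda|^4)$. The flow on $W^c$ is therefore
\begin{equation}\label{beta}
\dot\lambda_1=-\tfrac34\lambda_1^3+O(|\lambda|^5),\qquad \dot\lambda_3=\tfrac14\lambda_3^3+O(|\lambda|^5).
\end{equation}
Towards the IR, $\lambda_3$ decays and $\lambda_1$ grows. In this sense $\lambda_1$ is marginally relevant.

Center manifolds are not unique, and we make a convenient choice. The surface
\begin{equation}\label{P}
\mathcal P:\qquad k=\zeta=\lambda_2=\lambda_3=\lambda_4=0,\qquad y=1,\qquad\eta=-2,\qquad\omega=\Theta
\end{equation}
is invariant. It is a plane in the local coordinates $(k,y,\mu,\zeta,\Theta-\omega,\eta,\lambda_i)$. We construct $W^c\subset W^{cu}$ in the usual way, by cutting off the nonlinear terms in these coordinates~\cite{Carr,Vander}. The cutoff preserves $\mathcal P$, so the curve $\lambda_3=0$ of $W^c$ lies in $\mathcal P$ and is invariant. The second remainder in~\eqref{beta} is then $\lambda_3\,O(|\lambda|^4)$.

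We fix a small neighborhood $\mathcal N$ of $\fM$, and call the part of an orbit inside $\mathcal N$ its \emph{throat}. Since the spectral gap is $2$, the standard estimates~\cite{Vander} give the following in $\mathcal N$, up to constant factors:
\begin{itemize}
\item the distance of any orbit from $W^{cu}$ decays towards the UV at least like $e^{-1.9|\Delta\tau|}$;
\item inside $W^{cu}$, the distance from $W^c$ decays towards the IR at least like $e^{-1.9|\Delta\tau|}$;
\item two orbits in $W^{cu}$ separate towards the IR at most like $e^{0.1|\Delta\tau|}$.
\end{itemize}

\subsection{Ultraviolet modes}\label{secUV}

With $r$ as time variable, the exponents at $\fU$ are~\cite{BGH,Massai,DHNS}
\begin{equation}
\tfrac92,\ 3,\ \tfrac32;\qquad -1,\ -2,\ -\tfrac52,\ -\tfrac72,\ -6,\ -\tfrac{15}2,\ -9 .
\end{equation}
Asymptotically $AdS$ solutions thus form a seven--dimensional analytic manifold $W^s(\fU)$. The mode $e^{-r}$ is the mass deformation present in CGLP. The modes $e^{-2r}$ and $e^{-5r/2}$ appear in $\alpha-\beta$. In the quantization compatible with supersymmetry, they are the expectation value and the source of an operator of dimension $4/3$~\cite{DHNS}.

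The exponent $-5/2$ is not a sum of two or more stable exponents. By the Poincar\'e--Dulac theorem~\cite{Arnold}, $W^s(\fU)$ then has an analytic coordinate $J$ with $dJ/dr=-\frac52J$ exactly. It is the nonlinear definition of the source. Its zero set $\mathcal S$ is a six--dimensional invariant manifold. It contains $\GUV$, on which only integer powers of $e^{-r}$ occur.

\subsection{Matching along the CGLP solution}

We now show that
\begin{equation}\label{transUV}
W^u(\fT)\ \text{ and }\ \mathcal S\ \text{ meet transversally along }\GUV .
\end{equation}
Their dimensions are five and six. It therefore suffices to show that a linear perturbation which decays in phase space at both ends, and has $\delta J=0$, points along the flow.

We use the first--order formalism of~\cite{BG}. Besides $\xi_f,\xi_g,\xi_w$, it involves three quantities $\xi_\alpha,\xi_\beta,\xi_\gamma$ which measure the failure of the Ricci--flat K\"ahler equations. These three and $\xi_w$ equal $wa^3b^2c$ times smooth functions on phase space that vanish on $\GUV$. The prefactor behaves as $r^2$ at the tip and as $e^{9r/2}$ at infinity. For our perturbation these four quantities therefore vanish at the tip and are $o(e^{9r/2})$ at infinity. Likewise $\xi_g=wabc(\lambda_2+\lambda_3)$ vanishes at the tip.

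The last equation in~\eqref{xieq} gives $\xi_w\propto1/w_0$, so $\xi_w=0$. In this case the linearized equations of~\cite{BGH,Massai} state that $\xi_\alpha+\xi_\beta+\xi_\gamma$ is constant, hence zero. They then give
\begin{equation}
\partial_r\xi_\gamma=4e^{2\gamma_0-\alpha_0-\beta_0}\xi_\gamma,\qquad\text{so that}\qquad \xi_\gamma\propto\sinh^4r\,(2+\cosh2r).
\end{equation}
This grows like $e^{6r}$ and must vanish. The solutions of~\eqref{xieq} with $\xi_g(0)=0$ are
\begin{equation}
\xi_f=3X\Big(\cosh r+\frac1{\cosh r}\Big),\qquad \xi_g=X\,\frac{\sinh^4r}{\cosh^3r},
\end{equation}
with $X$ constant. The linearized zero--energy condition now fixes $\xi_\alpha=-\xi_\beta$:
\begin{equation}
\frac{\xi_\alpha}{\sinh2r}\ \propto\ \xi_f\,\partial_rf_0+3\xi_g\,\partial_rg_0\ \longrightarrow\ -12g_*X\qquad(r\to\infty).
\end{equation}
Thus $\xi_\alpha/(wa^3b^2c)$ tends to a nonzero multiple of $Xe^{-5r/2}$, and $\delta J=0$ forces $X=0$.

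All the $\xi$'s vanish, so the perturbation solves the linearized BPS equations. Modulo the rescalings and a shift of $r$, these have four solutions~\cite{Massai}: an $r^{-4}$ mode of $y$, an $e^{3r}$ mode of the flux, a constant added to $1/w$, and M2 branes added at the tip. Taken in this order, each is excluded. The first and last diverge at $\fT$, and the other two diverge at $\fU$. This proves~\eqref{transUV}.

\section{Charges, horizons and infinite throats}\label{secnogo}

We consider two kinds of IR end. At a \emph{regular horizon}, $w$ vanishes linearly in $\rho$, the spatial scale factors are smooth and nonzero, and $|F|^2$ is bounded. An \emph{infinite anti--M2 throat} is an end with $\psi=0$ and $q<0$ at which the metric variables $(k,y,\Theta,\mu,\zeta,\omega)$ tend to their values at $\fM$ as $\tau\to-\infty$.

The second definition includes the usual boundary conditions, namely a smooth unwarped metric and a warp factor diverging like $r^{-2}$. It also allows logarithmic corrections. It imposes nothing on $F$.

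\subsection{The end of an infinite throat}

At a regular horizon,
\begin{equation}\label{end}
w,\ p,\ s\ \to\ 0,\qquad f,\ g\ \text{ bounded}.
\end{equation}
We claim that~\eqref{end} also holds at the end of an infinite throat.

First we show that the orbit tends to $\fM$. By the equation for $\omega$, the integrals of $\eta^2$ and $\lambda_i^2$ over unit $\tau$--intervals are uniformly bounded. The equations for the $\lambda_i$ are linear in the $\lambda_i$, so Gronwall's inequality bounds them pointwise. The equation for $\eta$ then bounds $\eta$. The limit set of the orbit is thus nonempty and invariant, and the metric variables are constant on it. There the equations for $\mu$ and $\zeta$ give $D_1=D_2=0$. The constraint then gives $\eta^2=4$, and the equation for $\omega$ gives $\lambda_i=0$.

It follows that, up to factors $e^{o(|\tau|)}$, the quantities $w$, $b^3$ and $k$ behave as $e^{2\tau}$, while $abc$, $v$ and $q$ are of order one. Since $\dot f=b^3\lambda_1$, both $f$ and $n$ converge exponentially fast. By~\eqref{ident}, $u^2/q=\lambda_3^2/(y\eta)\to0$, so $n/q\to1$. As $q$ does not decay exponentially, it has a nonzero limit. Hence $u\to0$ and $g$ is bounded. Then $s=wabc\lambda_2$ and $\lambda_4=3gb/(a^3c)$ decay exponentially. Finally, $\dot p=3w(yu-\eta g)$ shows that $p$ has a limit $p_0$.

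Suppose that $p_0\neq0$. Since $\lambda_1^2=p^2q/(\eta v^3)$ tends to zero, $v$ must diverge in the IR. Moreover $\lambda_1^2=e^{o(|\tau|)}$ dominates $k$ and $\lambda_4^2$, so the equation for $\mu$ gives
\begin{equation}
\frac d{d\tau}\big(wa^3b^2c\,\mu\big)=wa^3b^2c\,\lambda_1^2\,(1+o(1))>0 .
\end{equation}
The bracket on the left tends to zero in the IR, so $\mu>0$ near the end. Then $v$ decreases towards the IR, which is a contradiction. Therefore $p_0=0$, and~\eqref{end} holds.

This step has no analogue for smeared anti--D3 branes. There the singular flux is weaker than the field of the branes and leaves the throat intact~\cite{Giant,Lust}.

\subsection{The obstruction near CGLP}

Equations~\eqref{q}, \eqref{fluxeq} and~\eqref{xieq} give
\begin{equation}
(f\xi_f+3g\xi_g)'=\frac{C\xi_f^2+3A\xi_g^2}w+\frac{2(q_\infty-q)\xi_w}\Omega=2\,(\xi_w+q_\infty\mathcal V)' .
\end{equation}
Set $\mathcal V=0$ at the IR end and use~\eqref{end}. We obtain a Smarr relation of the type used in~\cite{GJZ,CDG}:
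\begin{equation}\label{smarr}
\xi_w+q_\infty\mathcal V=\tfrac12(f\xi_f+3g\xi_g)+\kappa,\qquad\kappa\equiv3w\Omega\psi' .
\end{equation}
The constant $\kappa$ equals the value of $\Omega w'$ at a horizon, and vanishes for a throat. Near either kind of end $\xi_w>0$, and~\eqref{xieq} preserves this sign. So $\mathcal V$ is positive and increasing.

Now take a family of solutions with such ends. Suppose that its fields and their first derivatives have expansions $\phi_0+\eps\phi_1+o(\eps)$ around CGLP, locally uniformly in $r>0$. At a fixed radius $r_0$ the right side of~\eqref{smarr} is $O(\eps)$, so $\mathcal V(r_0)=O(\eps)$. At first order $w\xi_w$ is a constant, which we write as $\eps\mathcal F$ with $\mathcal F\geq0$. The force on a probe M2 brane then has magnitude
\begin{equation}\label{force0}
\partial_r\mathcal V=\eps\,\mathcal F\,e^{-3(\alpha_0+\beta_0)}+o(\eps).
\end{equation}
For every $0<r_1<r_0$ it follows that
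\begin{equation}
\mathcal F\int_{r_1}^{r_0}e^{-3(\alpha_0+\beta_0)}dr\ \le\ \limsup_{\eps\to0}\frac{\mathcal V(r_0)}\eps<\infty .
\end{equation}
The integral diverges like $r_1^{-2}$ as $r_1\to0$, so $\mathcal F=0$. The linearized anti--M2 solution exerts a nonzero force. It therefore cannot be the first--order term of such a family, whatever UV conditions are imposed.

\subsection{The obstruction at finite charge}

Consider any solution with $f,g\to0$ in the UV that ends on an infinite anti--M2 throat or on a regular horizon with $q<0$. Let $\rho_1$ be the innermost zero of $q$. We show that
\begin{equation}\label{reversal}
B_1B_4>0\qquad\text{at }\rho=\rho_1 .
\end{equation}
In CGLP one has $B_1=-B_4$. Thus the flux must have reversed its orientation at the radius where it screens the antibrane charge. No smallness assumption is made here.

For $\rho\le\rho_1$ we have $g(f-g)\geq q_\infty/3$, so after an overall change of sign $f>g>0$. Since $E\le0$ there,
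\begin{equation}
(3s+2p)'=3w\,(3Cg-Ef)>0 .
\end{equation}
Together with~\eqref{end}, this gives $3s+2p>0$ up to $\rho_1$.

Suppose that~\eqref{reversal} fails, so that $p(\rho_1)\le0$ and hence $s(\rho_1)>0$. We first show that $u(\rho_1)\le0$. If $p(\rho_1)=0$, this follows from $0\le q'(\rho_1)=-3Aus/w$. If $p(\rho_1)<0$, take the maximal interval ending at $\rho_1$ on which $p<0$. On it $s>0$, so $u'=(Cp-2As)/w<0$. Since $p\to0$ at the inner end of the interval, $p'=3w(Au+|E|g)$ is negative at some point of it. At that point $u<0$, and so $u(\rho_1)<0$.

At $\rho_1$ we therefore have $g,s>0$ and $-u,-p,q\geq0$. These five quantities obey
\begin{equation}
\begin{gathered}
g'=\frac{As}w,\qquad s'=3wCg+w\Big(2A+\frac q\Omega\Big)(-u),\qquad (-u)'=\frac{C(-p)+2As}w,\\
(-p)'=3wA(-u)+\frac{3wgq}\Omega,\qquad q'=\frac3w\big[Cg(-p)+A(-u)s\big].
\end{gathered}
\end{equation}
The right sides are polynomials in the five quantities with positive coefficients. All five therefore stay nonnegative and nondecreasing for $\rho>\rho_1$. This contradicts $g\to0$, and completes the proof of (C).

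\section{The anti--M2 brane solution}\label{secsol}

\subsection{IR and UV boundary conditions}

Section~\ref{secnogo} shows that we cannot ask the orbit to start at $\fM$. We ask instead that it lie on $W^{cu}(\fM)$. Choose a five--dimensional disc $\mathcal D\subset W^{cu}(\fM)\cap\mathcal N$ that cuts $\GIR$ and is transverse to the flow. By~\eqref{transIR}, $\mathcal D$ is transverse to $W^s(\fT)$.

For the UV condition, fix $r_0>0$. Let $\Sigma$ be the hypersurface $k=\tanh^2r_0$, which $\GUV$ crosses transversally at a point $P_0$. For real $j$ and large $L$, define near $P_0$
\begin{equation}
\mathcal S_L=\Sigma\cap W^s(\fU)\cap\{J=j\,e^{-2L}\}.
\end{equation}
As $L\to\infty$ these five--manifolds converge smoothly to $\Sigma\cap\mathcal S$. By~\eqref{transUV}, the limit meets $W^u(\fT)$ transversally at $P_0$.

We now use the inclination lemma~\cite[Ch.~2, \S7]{PdM}. It applies to a disc of dimension $\dim W^u$ that meets the stable manifold of a hyperbolic fixed point transversally. It states that the image of this disc after time $L$ contains discs that converge in $C^1$, as $L\to\infty$, to any given compact disc in $W^u$.

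Transverse intersections persist under $C^1$ perturbations. Hence, for all large $L$, the image of $\mathcal D$ meets $\mathcal S_L$ at a point $P_L$, which depends continuously on $L$ and tends to $P_0$. The orbit through $P_L$ is our exact solution. It crosses $\mathcal D$ at $\tau=-L$, follows $\GIR\cup\GUV$, crosses $\Sigma$ at $\tau=0$, and tends to $AdS_4\times V_{5,2}$. We fix the two rescalings by giving $w$ and $v$ their CGLP values on $\Sigma$.

\subsection{Charges and anti--M2 branes}\label{seccharges}

Near $\fT$ choose coordinates $x=(x^u,x^s)$ in which $W^u$ and $W^s$ are coordinate planes. The equations take the form $\dot x^{u,s}=(\mathcal M^{u,s}+O(|x|))\,x^{u,s}$, where the constant matrices $\mathcal M^{u,s}$ have the exponents found in Section~\ref{secIR}. The component $x^u$ grows exponentially and $x^s$ decays exponentially. So $\int|x|\,d\tau$ over the passage near $\fT$ is bounded uniformly in $L$, and Gronwall's inequality gives
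\begin{equation}\label{passage}
x^u=O(e^{\tau}),\qquad x^s=O(e^{-2(\tau+L)}).
\end{equation}

This has two consequences. First, since $\mathcal D$ is transverse to $W^s(\fT)$, the orbit crosses $\mathcal D$ within $O(e^{-L})$ of $\GIR$. Second, take any smooth function on phase space that vanishes at $\fT$. By dominated convergence, its integral over $-L<\tau<0$ tends to the sum of its integrals along the corresponding parts of $\GIR$ and $\GUV$.

We apply this to $\mu$, $\omega$ and $\Theta-2$. On $-L<\tau<0$, the functions $w$, $a$, $c$ and $be^{-\tau}$ stay bounded above and below. At $\tau=-L$ they have positive limits as $L\to\infty$, and $v\to v_*$ because $\mu=0$ on $\GIR$. The same argument then applies to
\begin{equation}
\dot g=a^2b\,\lambda_2,\qquad \frac d{d\tau}(p-3wg)=3w\,\big[yu-\dot g-(\omega+\eta)g\big],
\end{equation}
whose right sides vanish on $\GIR$. At $\tau=-L$ we find
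\begin{equation}\label{atD}
v\to v_*,\qquad g\to g_*,\qquad p-3wg\to-6w_*g_*,\qquad u=O(e^{-2L}),
\end{equation}
while $e^{2L}q$ tends to a negative constant.

We define the flux and the antibrane number by evaluating
\begin{equation}\label{charges}
\tilde M=\frac{4\pi^2|f|}{(2\pi l_p)^3},\qquad \bar N=-\frac{16\pi^4}3\frac n{(2\pi l_p)^6}
\end{equation}
at $\tau=-L$. For $u=0$ these are the flux through the $S^4$ and minus the Maxwell charge. By~\eqref{q}, the charge at infinity is exactly $\tilde M^2/4-\bar N$, as in the probe picture~\cite{KP}.

Any other point of the throat could be used in~\eqref{charges}. Indeed, $\dot n=-(q/\eta)\lambda_1(\lambda_4+\frac32k\lambda_3)$, and $k$ and $\lambda_4$ are small on $\mathcal D$ and decay exponentially inwards. Both charges thus change only by factors $1+o(1)$ along the throat.

From~\eqref{atD}, the ratio $\eps=-n/(3f^2)$ satisfies
\begin{equation}\label{epsL}
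\eps\,e^{2L}\to\text{const}>0,\qquad q|_{\tau=-L}=-12g_*^2\,\eps\,(1+o(1)).
\end{equation}
Since $\eps$ is continuous in $L$, every sufficiently small positive value occurs.

\subsection{The linearized limit and the force on a probe brane}

By~\eqref{passage}, $P_L$ lies within $O(\eps)$ of $W^u(\fT)$. By transversality it then lies within $O(\eps)$ of $P_0$. Along subsequences, the difference between our orbit and $\GUV$, divided by $\eps$, therefore converges to a linearized solution $\delta x$. This solution has no growing mode in the UV, and its source $\delta J$ is a fixed nonzero multiple of $j$.

Consider next the IR behavior of $\delta x$. By the equation for $x^s$, the vector $e^{2(\tau+L)}x^s$ changes by at most $O(Re^{-R})$ on the interval $-L+R<\tau<-R$. As $\tau\to-\infty$, the vector $e^{2\tau}\delta x^s$ thus tends to the direction along which $\GIR$ enters $\fT$, normalized by~\eqref{epsL}. The component $\delta x^u$ is sourced by $x^u\delta x^s$ and is only $O(e^{-\tau})$. Since $r\sim e^\tau$, this says that
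\begin{equation}\label{linbc}
\delta\omega\simeq-\delta\eta\propto r^{-2},\qquad\delta q(0)=-12g_*^2,
\end{equation}
and that the other phase--space variables are $o(r^{-2})$.

These conditions determine $\delta x$. The difference of two such solutions has $\delta x^s=o(e^{-2\tau})$. Every nonzero solution of the linear equation for $\delta x^s$ grows at least like $e^{-2\tau}$ in the IR, so $\delta x^s=0$. The difference is then tangent to $W^u(\fT)$, $\mathcal S$ and $\Sigma$, and vanishes by~\eqref{transUV}. In particular the whole family converges, and no subsequence is needed.

The solution of~\cite{Massai} satisfies~\eqref{linbc}. Its warp factor has the $r^{-2}$ pole matching its charge, and its remaining singularities are weaker. It has no growing UV mode, but it does have a nonzero $e^{-5r/2}$ term in $\alpha-\beta$. Up to the rescalings and a shift of $r$, it is therefore our first--order term for one value $j\neq0$. The choice $j=0$ removes this source exactly. This proves (A).

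As a check, \eqref{linbc} gives $\xi_w=-2wq$ at the tip, so $\mathcal F=24g_*^2w_*^2$ in~\eqref{force0}. For every $j$,
\begin{equation}
\partial_r\mathcal V=\frac{24\,\eps}{m^2H_0^2\,\sinh^3r\,(2+\cosh2r)^{3/4}}+o(\eps).
\end{equation}
Using $m^2=27\pi^2l_p^6\tilde M^2$, this is the force found in~\cite{Massai}.

\subsection{The depth of the throat}\label{secdepth}

We now follow the orbit inwards from $\mathcal D$. Inserting~\eqref{atD} and~\eqref{epsL} in the last identity of~\eqref{ident}, we find at $\tau=-L$
\begin{equation}\label{initial}
\tfrac12\,\omega\chi_1^2=\frac{216\,w_*^2g_*^4}{v_*^3}\,\eps\,(1+o(1))=\frac{24\sqrt3}{H_0^2}\,\eps\,(1+o(1))=\frac{4+o(1)}{3\Lambda},
\end{equation}
with $\Lambda$ as in~\eqref{Lambda}. We also have $\chi_2=O(\sqrt\eps)$.

By~\eqref{GIR} and~\eqref{table}, the linearized flow along $\GIR$ conserves $\omega\chi_1^2$ and $\omega\chi_2^2$. For $-2L<\tau<-L$, the estimates of Section~\ref{secCM} keep the orbit within $O(e^{-0.9L})$ of $\GIR$. The nonlinear terms therefore change $\chi_{1,2}$ by $O(Le^{-1.8L})=o(\sqrt\eps)$. At $\tau=-2L$ the distance from $W^c$ is $O(e^{-1.9L})=o(\sqrt\eps)$, and so
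\begin{equation}
\lambda_1^2=\frac{4+o(1)}{3\Lambda},\qquad\lambda_3=O(\sqrt\eps)\qquad\text{at }\tau=-2L .
\end{equation}

From here on, the orbit obeys~\eqref{beta} for as long as it stays in $\mathcal N$. The additional errors decay exponentially and have integral $o(\sqrt\eps)$. Going inwards, $|\lambda_1|$ increases. Meanwhile $|\lambda_3|$ can grow at most by a factor $\exp O(\int|\lambda|^4d\tau)$. This factor is bounded, because $\lambda_1^4\,d\tau\simeq-\frac23\,d(\lambda_1^2)$. So $\lambda_3=O(\sqrt\eps)$ throughout the throat.

The first equation in~\eqref{beta} now reads $d\lambda_1^{-2}/d\tau=\frac32+O(\lambda_1^2)$, up to an error with integral $o(1/\eps)$. We also have $\int\lambda_1^2\,d\tau=O(\log\Lambda)$, and~\eqref{CM} gives $\log(w_*/w)=2|\tau|+O(\log\Lambda)$. Therefore
\begin{equation}\label{running}
\frac1{\lambda_1^2}=\frac34\Big(\Lambda-\log\frac{w_*}w\Big)+o(\Lambda).
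\end{equation}
The orbit can leave $\mathcal N$ only through the growth of $\lambda_1$. By~\eqref{running}, it does so at $\log(w_*/w)=(1+o(1))\Lambda$.

Equations~\eqref{CM} and~\eqref{beta} also give $\frac d{d\tau}\log(v^3\lambda_1^2)=O(\lambda_1^4)$, up to an error with integral $o(1)$. At depth $\log(w_*/w)=\theta\Lambda$, with $0<\theta<1$ fixed, we conclude that
\begin{equation}\label{resum}
\Big(\frac v{v_*}\Big)^3=1-\theta+o(1),\qquad\frac{B_1^2}{E^2}=\frac{1+o(1)}{3\Lambda\,(1-\theta)} .
\end{equation}
The flux slowly shrinks the unwarped $S^4$, and this in turn strengthens the flux, until it competes with the field of the antibranes.

The linearized solution provides an independent check of $\Lambda$. Expand~\eqref{resum} to first order in $\theta$, using $w\propto r^2$ and $v\simeq e^{4\gamma}$. This gives
\begin{equation}\label{log}
\delta\gamma=\frac{\log r}{6\Lambda}=\frac{3\sqrt3\,\eps}{H_0^2}\log r .
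\end{equation}
With the anti--M2 integration constants of~\cite{Massai}, the logarithm in the IR expansion of $\tilde\phi_3=\delta\gamma$ given there has coefficient $-\frac{9\sqrt3}4m^2X_4$, where $m^2X_4=-4\eps/(3H_0^2)$. This agrees with~\eqref{log}.

Finally, the depth cannot be increased by choosing other IR conditions. Consider any family of orbits that approaches $\GIR\cup\GUV$ as $\eps\to0$. Suppose that it stays in $\mathcal N$ down to depth $(1+2\sigma)\Lambda$, for some fixed $\sigma>0$. By Section~\ref{secCM}, it lies within $O(e^{-\sigma\Lambda/2})$ of $W^{cu}(\fM)$ at all depths up to $(1+\sigma)\Lambda$. This error is smaller than any power of $\eps$, so the estimates of Section~\ref{seccharges} and the derivation of~\eqref{running} are unchanged. But~\eqref{running} would then make $\lambda_1^2$ negative, which is impossible. Together with Appendix~\ref{appK}, this proves (B).

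\section{Conclusions}\label{secconc}

The linearized anti--M2 solution is the first--order term of exact solutions of eleven--dimensional supergravity, and these can be chosen to have no supersymmetry--breaking source. Their IR is not the one suggested by the linearized analysis. The singular flux is marginally relevant in the anti--M2 throat and destroys it at the depth~\eqref{Lambda}. This happens at $w/w_*\sim e^{-\Lambda}$, a scale that is nonperturbative in $\eps$. In particular, the anti--D3 branch found in~\cite{Lust}, which has an infinite throat and is tangent to the linearized solution, has no M--theory counterpart.

Several questions remain open. Our argument gives no numerical value for the largest allowed $\eps$, although at large $\tilde M$ it covers the whole range of probe metastability. The exact solution is not unique, because $W^{cu}(\fM)$ is not. The first--order term and the depth of the throat do not depend on this choice, but the final singularity may. We have also not excluded solutions far from CGLP that satisfy~\eqref{reversal}.

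All our statements concern classical supergravity with $SO(5)$ symmetry. For a finite number of branes, smearing fails once the distance to the branes is comparable to their separation, and this can happen well before the depth $\Lambda$. Our results therefore do not decide the fate of the polarized state of~\cite{KP}.

\appendix

\section{The end of the geometry}\label{appK}

Consider the point of the throat where $|\lambda_1|$ reaches a fixed small value. There $\lambda_3=O(\sqrt\eps)$, and the distance from $W^c$ tends to zero with $\eps$. So this point converges to a point of the surface $\mathcal P$ in~\eqref{P} with $\lambda_1\neq0$. We first follow the limiting orbit, and then show that its end is stable.

Let a hat denote division by $\Theta$, and define an inward time by $dt=-\Theta\,d\tau$. On $\mathcal P$, with $\Pi=\hat\lambda_1^2$, the constraint is $\frac34\hat\mu^2+\frac12\Pi+4\Theta^{-2}=1$, and
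\begin{equation}
\frac{d\hat\mu}{dt}=-\Big(1-\frac{\hat\mu}2\Big)\Pi+\frac{4\hat\mu}{\Theta^2},\qquad
\frac{d\Pi}{dt}=3\hat\mu\Big(1-\frac{\hat\mu}2\Big)\Pi,\qquad
\frac{d\log\Theta}{dt}=\frac34\hat\mu^2 .
\end{equation}
Note that $|\hat\mu|\le2/\sqrt3<2$. Suppose that $\hat\mu\geq0$ for all later $t$. Then $\Pi$ is nondecreasing and bounded, so $\int\hat\mu\,dt<\infty$. The first equation would then drive $\hat\mu$ to $-\infty$, a contradiction. Hence $\hat\mu$ becomes negative, and it decreases from then on. It follows that $\Pi$ and $1/\Theta$ decay exponentially and that $\hat\mu\to-2/\sqrt3$.

In the time $t$, the full system~\eqref{sys} is polynomial in the variables
\begin{equation}
k,\quad\frac y\Theta,\quad\frac1{y\Theta},\quad\hat\eta,\quad\hat\lambda_1,\quad\hat\lambda_3,\quad\hat\lambda_4;\qquad\hat\lambda_2,\quad\hat\mu,\quad\hat\zeta,\quad\hat\omega .
\end{equation}
The limit just found is a fixed point $\mathsf K$, with $(\hat\mu,\hat\zeta,\hat\omega)=(-2/\sqrt3,0,1)$ and all other variables zero. At $\mathsf K$ the first seven variables have exponents
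\begin{equation}
-1-\sqrt3,\quad-1,\quad-1,\quad-1,\quad-1-\sqrt3,\quad-1,\quad-2-\sqrt3 .
\end{equation}
The set where they vanish is invariant and is a center manifold. On it,
\begin{equation}
\frac d{dt}(\hat\mu,\hat\zeta,\hat\omega)=\tfrac12\hat\lambda_2^2\,(\hat\mu,\ \hat\zeta+2,\ \hat\omega-3),\qquad
\tfrac32(\hat\mu^2+\hat\zeta^2)+\hat\omega^2=3-3\hat\lambda_2^2 .
\end{equation}
The motion is along straight lines through $(0,-2,3)$, inside a solid ellipsoid. The line through $\mathsf K$ is tangent to the ellipsoid at $\mathsf K$, so nearby lines meet it in short chords close to $\mathsf K$. Thus $\mathsf K$ is Lyapunov stable on the center manifold. When all other exponents are negative, stability on the center manifold implies stability in the full system~\cite{Carr}. The first seven variables then decay exponentially along nearby orbits.

By continuous dependence on initial data, our solution enters any given neighborhood of $\mathsf K$ when $\eps$ is small enough. It therefore stays close to $\mathsf K$ for all later $t$. Both $b$ and $1/\Theta$ decay exponentially there, so $d\rho=-b\,dt/\Theta$ is integrable. The geometry ends at a finite proper distance, which we place at $\rho=0$. The logarithmic derivatives at $\mathsf K$ give
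\begin{equation}
w^{1/3}\sim\rho^{\frac{4-\sqrt3}{13}},\qquad b\sim\rho^{\frac{1+3\sqrt3}{13}},\qquad a,\,c\sim\rho^{-\frac{1+3\sqrt3}{26}},
\end{equation}
with corrections to the exponents that vanish as $\eps\to0$. Counted with multiplicities $3,3,4$, both the exponents and their squares sum to one, as required for a Kasner metric. The sectional curvature of the $(x_1,x_2)$ plane is $-\omega^2/(9b^2)$, which diverges. For a static metric the Kretschmann scalar is a sum of squares, so it diverges too.

\begin{thebibliography}{99}

\bibitem{KS} I.~R.~Klebanov and M.~J.~Strassler, ``Supergravity and a confining gauge theory: duality cascades and $\chi$SB--resolution of naked singularities,'' hep-th/0007191.

\bibitem{KPV} S.~Kachru, J.~Pearson and H.~Verlinde, ``Brane/flux annihilation and the string dual of a non--supersymmetric field theory,'' hep-th/0112197.

\bibitem{KP} I.~R.~Klebanov and S.~S.~Pufu, ``M--branes and metastable states,'' arXiv:1006.3587.

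\bibitem{CGLP} M.~Cveti\v c, G.~W.~Gibbons, H.~L\"u and C.~N.~Pope, ``Ricci--flat metrics, harmonic forms and brane resolutions,'' hep-th/0012011.

\bibitem{BGH} I.~Bena, G.~Giecold and N.~Halmagyi, ``The backreaction of anti--M2 branes on a warped Stenzel space,'' arXiv:1011.2195.

\bibitem{Massai} S.~Massai, ``Metastable vacua and the backreacted Stenzel geometry,'' arXiv:1110.2513.

\bibitem{BGKM} I.~Bena, M.~Gra\~na, S.~Kuperstein and S.~Massai, ``Tachyonic anti--M2 branes,'' arXiv:1402.2294.

\bibitem{BBD} I.~Bena, A.~Buchel and \'O.~J.~C.~Dias, ``Horizons cannot save the landscape,'' arXiv:1212.5162.

\bibitem{BBDV} I.~Bena, J.~Bl\aa b\"ack, U.~H.~Danielsson and T.~Van Riet, ``Antibranes don't go black,'' arXiv:1301.7071.

\bibitem{Blaback} J.~Bl\aa b\"ack, ``A note on M2--branes in opposite charge,'' arXiv:1309.2640.

\bibitem{CDG} D.~Cohen-Maldonado, J.~Diaz and F.~F.~Gautason, ``Polarised antibranes from Smarr relations,'' arXiv:1603.05678.

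\bibitem{DHNS} \'O.~J.~C.~Dias, G.~S.~Hartnett, B.~E.~Niehoff and J.~E.~Santos, ``Mass--deformed M2 branes in Stenzel space,'' arXiv:1704.02323.

\bibitem{Hartnett} G.~S.~Hartnett, ``Localised anti--branes in flux backgrounds,'' arXiv:1501.06568.

\bibitem{Armas} J.~Armas, N.~Nguyen, V.~Niarchos and N.~A.~Obers, ``Thermal transitions of metastable M--branes,'' arXiv:1904.13283.

\bibitem{Lust} S.~L\"ust, ``How many anti--branes fit in a Klebanov--Strassler throat?,'' arXiv:2612.25294.

\bibitem{Carr} J.~Carr, \emph{Applications of Centre Manifold Theory}, Springer (1981).

\bibitem{Vander} A.~Vanderbauwhede, ``Centre manifolds, normal forms and elementary bifurcations,'' Dynamics Reported {\bf 2} (1989) 89.

\bibitem{Arnold} V.~I.~Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, Springer (1988), Ch.~5.

\bibitem{BG} V.~Borokhov and S.~S.~Gubser, ``Non--supersymmetric deformations of the dual of a confining gauge theory,'' hep-th/0206098.

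\bibitem{Giant} I.~Bena, M.~Gra\~na, S.~Kuperstein and S.~Massai, ``Giant tachyons in the landscape,'' arXiv:1410.7776.

\bibitem{GJZ} F.~F.~Gautason, D.~Junghans and M.~Zagermann, ``Cosmological constant, near brane behavior and singularities,'' arXiv:1301.5647.

\bibitem{PdM} J.~Palis and W.~de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer (1982).

\end{thebibliography}
\end{document}
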